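\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thmnn}{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{oss}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Four squares and symplectic automorphisms]{Four squares and symplectic automorphisms on manifolds of $K3^{[n]}$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mongardi's theorem that a finite group of symplectic automorphisms of a manifold of $K3^{[n]}$ type embeds in $Co_1$, with the same coinvariant lattice as on the Leech lattice. The hard step is to show that the group acts trivially on the discriminant group. The four squares theorem turns the hyperbolic lattices of this step into definite lattices, where it suffices to look at the roots.
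\end{abstract}

\maketitle

\section*{Introduction}
Mukai \cite{muk} showed that finite symplectic groups on $K3$ surfaces lie in the Mathieu group $M_{23}$, and Kond\=o \cite{kon} explained this by means of Niemeier lattices. Conway's group plays the same role for sigma models, by Gaberdiel, Hohenegger and Volpato \cite{ghv}, and for derived categories, by Huybrechts \cite{huy}. For deformations of Hilbert schemes, the corresponding result is due to Mongardi \cite{mon}.

\begin{thmnn}
Let $G$ be a finite group of symplectic automorphisms of a manifold $X$ of $K3^{[n]}$ type. Then $G$ acts faithfully on the Leech lattice $\Lambda$ in such a way that the coinvariant lattices $S_G(X)$ and $S_G(\Lambda)$ are equivariantly isometric. The induced map $G\to Co_1=O(\Lambda)/\{\pm1\}$ is injective.
\end{thmnn}

This is Theorem \ref{thm:main} below. There are two things to prove: that $G$ acts trivially on the discriminant group of $X$, and that $S_G(X)$ then embeds primitively in $\Lambda$. Both parts of the original argument have since been revisited. For the second, Marquand and Muller \cite{mm} noticed that the embedding of \cite{ghv} need not be primitive. They repaired this with a computer, and Zheng \cite{zhe} did so using Conway's chamber in $\mathrm{II}_{1,25}$. For the first, Fu, Wang and Zheng \cite{fwz} pointed out an unjustified definiteness claim in \cite{mon} and gave a new proof. (They also report an unpublished repair by Mongardi.) The simplest complete proof known to us is thus \cite{fwz} followed by \cite{zhe}.

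The proof in \cite{fwz} rests on two existence results for short vectors in hyperbolic $2$-elementary lattices. One is obtained from numerical tables of packing bounds, with four exceptional pairs of invariants treated through Vinberg's chambers. The other is checked on seven lattices by Voronoi cells and explicit reduction. Both use Nikulin's classification of $2$-elementary lattices.

Our contribution is one construction which serves for both results. Given a positive vector $v$, we use the four squares theorem to find a vector $l$ in a negative definite lattice of rank four such that $z=v+l$ is isotropic. If there is no short vector, the roots of the definite lattice $z^\perp/\Z z$ fall into two orthogonal parts, one of rank at most three, and this is quickly seen to be impossible. The use of four squares is in the spirit of Zarhin's trick for abelian varieties. We need no classification of hyperbolic lattices, no hyperbolic reflection chamber and no numerical table. In their place we use the list of the eight definite unimodular lattices of rank at most $17$ without unit vectors, and Blichfeldt's bound.

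Several ideas are borrowed. The packing estimate in Proposition \ref{prop:24} is from \cite{fwz}, where it is inspired by \cite{ggov}. The plan of Proposition \ref{prop:sign} is also from \cite{fwz}: the separation of the orders $2$, $4$ and $8$, the reduction to a unimodular lattice of rank $16$, and the bounds on its eigenlattices. For the embedding in $\Lambda$ we go back to the tools of \cite{kon} and \cite{mon4}, namely Niemeier lattices and the holy construction, for which primitivity is automatic.

Section \ref{sec:k3n} lists the geometric facts that we use. Section \ref{sec:lattice} contains the embedding in the Leech lattice and a consequence for definite $2$-elementary lattices. Section \ref{sec:four} contains the four squares construction, and Section \ref{sec:main} the proof of the theorem. The classical results on definite lattices that we quote are stated in the appendix.

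\section*{Notations}
Lattices are integral and nondegenerate, and $L(a)$ is $L$ with its form multiplied by $a$. A lattice is hyperbolic if its signature is $(1,k)$. A root is a vector $\alpha$ of square $-2$, and $s_\alpha$ is its reflection. Niemeier lattices, among them $\Lambda$, are negative definite, and $U$ is the even unimodular hyperbolic plane. For a finite group $G$ acting on $L$, the invariant lattice is $T_G(L)$ and the coinvariant lattice is $S_G(L)=T_G(L)^\perp$. We write $S_G(X)$ when $L=H^2(X,\Z)$.

\section{Manifolds of $K3^{[n]}$ type}\label{sec:k3n}
Let $X$ be a hyperk\"ahler manifold deformation equivalent to the Hilbert scheme of $n\geq2$ points on a $K3$ surface. The Beauville--Bogomolov form makes $H^2(X,\Z)$ an even lattice of signature $(3,20)$. Markman \cite[Corollary 9.5]{mar} identifies it, canonically up to isometry, with $v^\perp$ in the Mukai lattice $L_M=U^4\oplus E_8(-1)^2$, where $v$ is primitive and $v^2=2n-2$. We need three standard facts.

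\begin{thm}\label{thm:geometry}
With this notation, the following hold.
\begin{enumerate}
\item The action of $Aut(X)$ on $H^2(X,\Z)$ is faithful.
\item Every automorphism acts as $\pm1$ on $H^2(X,\Z)^\vee/H^2(X,\Z)\cong\Z/(2n-2)$.
\item Let $w\in L_M$ be nonzero, with $w^2\geq-2$ and $|(w,v)|\leq v^2/2$. If $w$ is orthogonal to $H^{2,0}(X)$, then it is not orthogonal to any K\"ahler class.
\end{enumerate}
\end{thm}

For (1) see \cite[Proposition 10]{bea} and \cite[Theorem 2.1]{ht}, and for (2) see \cite[Lemma 9.2]{mar}. Item (3) is the description of the walls of the K\"ahler cone by Bayer and Macr\`i \cite[Theorem 12.1]{bm}, extended to all deformations in \cite{bht} and \cite{monk}. An account in this form is in \cite[Section 2.3]{fwz2}.

\section{Lattice theory}\label{sec:lattice}
\subsection{Discriminant groups}
Let $A_L=L^\vee/L$, and let $\ell(A_L)$ be its least number of generators. We use the usual gluing formalism \cite[Sections 1.4--1.6]{nik}. Even overlattices of an even lattice $L$ correspond to isotropic subgroups of $A_L$. If $L$ is primitive in an even unimodular lattice $K$, there is an anti-isometry $A_L\cong A_{L^\perp}$, and for $b\in L^\vee$, $c\in(L^\perp)^\vee$ we have $b+c\in K$ exactly when their classes correspond. A pair of isometries of $L$ and $L^\perp$ extends to $K$ exactly when it respects this correspondence.

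The lattice $L$ is $2$-elementary if $2A_L=0$, that is, if $-1$ acts trivially on $A_L$. Reflections in roots always act trivially on $A_L$. We define the \emph{size} of $L$ to be
\[
s(L)=\rk L+\ell(A_L),
\]
and we write $r_p(L)$ for the rank of a Gram matrix of $L$ modulo a prime $p$.

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}
\item If $L\subset L'$ is primitive, then $s(L)\leq s(L')$.
\item If a finite group $G\subset O(L)$ acts trivially on $A_L$, then it acts trivially on $A_{S_G(L)}$.
\item The eigenlattices $K_\pm$ of an involution of an even unimodular lattice $K$ are $2$-elementary, and $s(K_-)=\rk K-r_2(K_+)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $s(L)=\max_p(2\rk L-r_p(L))$, and adding a basis vector raises $r_p$ by at most $2$.

(2) Any $y\in S_G(L)^\vee$ is the projection of some $x\in L^\vee$, and $gy-y=gx-x\in L$.

(3) Both lattices are $2$-elementary by (2). Hence $\ell(A_{K_-})=\ell(A_{K_+})=\rk K_+-r_2(K_+)$.
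\end{proof}

\subsection{Coinvariant lattices without roots}
\begin{prop}\label{prop:leech}
Let $S$ be an even negative definite lattice without roots. Let $G\subset O(S)$ act trivially on $A_S$ and fix no nonzero vector. Suppose that $s(S)<24$, or that $S$ embeds primitively in $L_M$. Then $G$ acts on $\Lambda$ so that $S_G(\Lambda)\cong S$ equivariantly.
\end{prop}
\begin{proof}
First, $S$ embeds primitively in a Niemeier lattice $N$. If $s(S)<24$, this is \cite[Corollary 1.12.3]{nik}. In the other case $S^\perp\subset L_M$ has signature $(4,20-\rk S)$. By \cite[Theorem 1.10.1]{nik}, the existence of an even lattice of signature $(t_+,t_-)$ with a given discriminant form depends only on $t_++t_-$ and on $t_+-t_-$ modulo $8$. So we may replace $S^\perp$ with a lattice of signature $(0,24-\rk S)$ and glue. Extend $G$ to $N$ by the identity on the complement, so that $S=S_G(N)$.

If $N$ has no roots, it is $\Lambda$. Otherwise, since no root is orthogonal to $T_G(N)$, some invariant vector lies in an open Weyl chamber. Thus $G$ fixes the Weyl vector $\rho$ of that chamber. Let $G$ act trivially on $U$, and take $w=\rho+he+(h+1)f\in N\oplus U$ as in Theorem \ref{thm:holy}. We have $w^2=0$ and $(w,e-f)=1$, so $w$ and $e-f$ span a unimodular plane $P$, fixed pointwise by $G$. Therefore $N\oplus U=P^\perp\oplus P$, with $P^\perp\cong w^\perp/\Z w\cong\Lambda$ and $S_G(P^\perp)=S_G(N\oplus U)=S$.
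\end{proof}

Taking $G=\{\pm1\}$ and using Theorem \ref{thm:invol}, we obtain:

\begin{cor}\label{cor:three}
Let $F\neq0$ be an even negative definite $2$-elementary lattice without roots. If $s(F)<24$, or if $F$ embeds primitively in $L_M$, then $F$ is $E_8(-2)$, $D_{12}^+(-2)$ or $BW_{16}(-1)$. These have sizes $16$, $24$ and $24$.
\end{cor}

\begin{lem}\label{lem:frame}
Let $C$ be an even negative definite $2$-elementary lattice of rank $q$.
\begin{enumerate}
\item If $s(C)\leq16$ and $C\not\cong E_8(-2)$, then $C$ contains $q$ pairwise orthogonal roots.
\item If $s(C)\leq12$, then $C$ is generated by roots.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\alpha_1,\dots,\alpha_p$ be a maximal set of pairwise orthogonal roots. Their orthogonal complement $F$ has no roots and is the coinvariant lattice of $-\prod s_{\alpha_i}$. By Lemma \ref{lem:basic}, it is $2$-elementary of size at most $16$. Suppose $F\neq0$. Then $F\cong E_8(-2)$ by Corollary \ref{cor:three}, and so $p>0$. All squares in $F^\vee$ are integers, whereas $(\alpha_1/2)^2=-1/2$, so $F\oplus\Z\alpha_1$ is primitive in $C$. But it has size $18$, a contradiction.

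(2) By (1), $C$ lies between $\bigoplus\Z\alpha_i$ and $\bigoplus\frac12\Z\alpha_i$. It is therefore given by a binary code in $\F_2^q$, of dimension $(q-\ell(A_C))/2$ and thus of codimension $s(C)/2\leq6$. The words of a basis in reduced echelon form have weight at most $7$. As $C$ is even, all weights are divisible by $4$. So these words have weight $4$, and they are represented by roots.
\end{proof}

\section{From hyperbolic to definite lattices}\label{sec:four}
\begin{defn}
Let $v$ be a vector of positive square in a lattice $N$, and let $c\geq0$. A vector $w\in N$ is \emph{$c$-short} (for $v$) if
\[
w\neq0,\qquad w^2\geq-c,\qquad |(w,v)|\leq v^2/2.
\]
\end{defn}

For $c=2$ these are the vectors of Theorem \ref{thm:geometry}(3), called short in \cite{fwz}. If there is no $c$-short vector, then $v$ is primitive, because $v/d$ would be $c$-short for $d\geq2$.

\begin{lem}\label{lem:glue}
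Let $N$ be hyperbolic and without $c$-short vectors for $v$. Let $Q$ be negative definite, and let $l\in Q$ satisfy $l^2=-v^2$. Put
\[
z=v+l\in N\oplus Q,\qquad N^*=z^\perp/\Z z,\qquad S=v^\perp\subset N,\qquad Y=l^\perp\subset Q.
\]
\begin{enumerate}
\item The lattice $N^*$ is negative definite and contains $S\oplus Y$ with finite index.
\item The group $A_{N^*}$ is a subquotient of $A_N\oplus A_Q$, compatibly with squares modulo $\Z$.
\item Every vector of $N^*$ outside $S\cup Y$ is represented by a sum $w+y$ with $w\in N$, $w^2<-c$ and $0\neq y\in Q$.
\end{enumerate}
\end{lem}
\begin{proof}
The vector $z$ is primitive and isotropic in a hyperbolic lattice, which gives (1). A linear form on $N^*$ extends to $N\oplus Q$, so $(N^*)^\vee$ is the image of $(N\oplus Q)^\vee\cap z^\perp$, which gives (2). For (3), add a multiple of $z$ to a representative $w+y$ so that $|(w,v)|\leq v^2/2$. If $y=0$ the vector lies in $S$, and if $w=0$ it lies in $Y$. Otherwise $w^2<-c$, since $w$ is not $c$-short.
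\end{proof}

We apply this with $Q=\Z^4(-1)$ and with $Q=D_4(-1)$.

\begin{lem}\label{lem:unimodular}
Let $I$ be a hyperbolic unimodular lattice of rank at most $15$, and let $v\in I$ satisfy $v^2\geq2$. Then $I$ contains a $1$-short vector.
\end{lem}
\begin{proof}
Suppose not. By Jacobi's formula, the number of ways of writing $v^2$ as a sum of four squares is $8\sum_{d\mid v^2,\,4\nmid d}d>8$. So there is $l\in Q=\Z^4(-1)$ with $l^2=-v^2$ which does not lie on a coordinate axis. By Lemma \ref{lem:glue}, $I^*$ is unimodular of rank at most $17$, and its vectors of square $-1$ or $-2$ lie in $S\cup Y$.

Write $I^*=\Z^p(-1)\oplus I_0$, where $I_0$ has no vector of square $-1$. Since $S\perp Y$, each irreducible component of the root system of $I_0$ lies in $S$ or in $Y$. By Theorem \ref{thm:kneser}, these components span $I_0\otimes\Q$, and each has rank greater than $3=\rk Y$. Hence $\rk I_0\leq\rk S$, that is, $p\geq3$. A vector of square $-1$ in $S$ would be $1$-short, so $\Z^p(-1)\subset Y$. Then $l$ is orthogonal to three coordinate vectors, against its choice.
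\end{proof}

The next two statements are due to Fu, Wang and Zheng \cite{fwz}.

\begin{prop}\label{prop:24}
Let $N$ be an even hyperbolic $2$-elementary lattice with $s(N)\leq24$ and $\rk N\leq21$, and let $v\in N$ satisfy $v^2\geq4$. Then $N$ contains a $2$-short vector.
\end{prop}
\begin{proof}
Let $r=\rk N$ and $|A_N|=2^a$. Suppose first that $r\leq15$. The form on $N/2N$ is alternating of rank $r-a$. Choose a maximal totally isotropic subspace containing the class of $v$. Its preimage in $N$ has index $2^{(r-a)/2}$, hence determinant $\pm2^r$, and all its products are even. So it is $I(2)$ with $I$ unimodular. Lemma \ref{lem:unimodular} gives a $1$-short vector of $I$, and this is a $2$-short vector of $N$.

Now let $k=r-1\geq15$, and suppose that there is no $2$-short vector. Project $N$ orthogonally to $v^\perp\otimes\R$ and reverse the sign of the form. The image is a Euclidean lattice, not necessarily integral, of rank $k$ and determinant $2^a/v^2\leq2^{21-k}$. Each of its nonzero vectors lifts to some $w\neq0$ with $|(w,v)|\leq v^2/2$, and so has square at least $-w^2\geq4$. Theorem \ref{thm:blich} now gives
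\[
\beta_k:=\frac{(4\pi)^k}{\Gamma(k/2+2)^2}\leq2^{21}.
\]
However, $\beta_{15}=2.16\ldots\times10^6>2^{21}$. Moreover $\beta_{k+1}/\beta_k\geq4\pi/(k/2+2)>1$ for $k\leq20$, by the logarithmic convexity of $\Gamma$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:12}
Let $L$ be an even hyperbolic $2$-elementary lattice with $s(L)\leq12$, and let $v\in L$ satisfy $v^2\geq4$. Then $L$ contains a $0$-short vector.
\end{prop}
\begin{proof}
Suppose not. Writing the even number $v^2$ as a sum of four squares gives $l\in Q=D_4(-1)$ with $l^2=-v^2$. By Lemma \ref{lem:glue}, $L^*$ is even and $2$-elementary, it has rank $\rk L+2$ and size at most $16$, and its roots lie in $S\cup Y$.

We claim that $L^*\not\cong E_8(-2)$. Otherwise $\rk L=6$, and $A_{L^*}$, of order $2^8$, is the whole of $A_L\oplus A_Q$. So $L=I(2)$ with $I$ unimodular, and all squares in $L^\vee$ are integers. Then $I$ is even, which is impossible in signature $(1,5)$.

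By Lemma \ref{lem:frame}, $L^*\otimes\Q$ has a basis of pairwise orthogonal roots. Those lying in $S$ form a basis $\{\alpha_i\}$ of $S\otimes\Q$. Hence $-\prod s_{\alpha_i}$ is the reflection $x\mapsto x-2(x,v)v/v^2$ of $L$, and it acts trivially on $A_L$. As $v$ is primitive, there is $x\in L^\vee$ with $(x,v)=1$. We get $2v/v^2\in L$, which is absurd for a primitive $v$ with $v^2\geq4$.
\end{proof}

\section{From symplectic automorphisms to the Conway group}\label{sec:main}
\begin{prop}\label{prop:sign}
Let $g\in O(L_M)$ have finite order and fix pointwise a positive definite three-dimensional subspace $\Pi\subset L_M\otimes\R$. Suppose that $gv=-v$ for some $v\in L_M$ with $v^2\geq4$. Then $S_g(L_M)$ contains a $2$-short vector.
\end{prop}
\begin{proof}
Passing to an odd power of $g$ can only shrink $N=S_g(L_M)$, so we may assume that $g$ has order $2^e$. Note that $\Pi^\perp$ has signature $(1,20)$. Thus a lattice orthogonal to $\Pi$ is hyperbolic if it contains $v$, and negative definite if it is orthogonal to $v$. If $e=1$, Lemma \ref{lem:basic}(3) and Proposition \ref{prop:24} give the result. We assume from now on that $e\geq2$ and that $N$ has no $2$-short vector.

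\smallskip
\emph{Step 1: the involution.} Let $u=g^{2^{e-2}}$, and let $R$ and $E$ be the invariant and coinvariant lattices of the involution $u^2$. Then $v\in R$ and $E\subset N\cap v^\perp$. So $E$ has no roots, and it is one of the three lattices of Corollary \ref{cor:three}.

If $s(E)=24$, then $\ell(A_R)=\rk R$, so $v/2\in R^\vee$. By Lemma \ref{lem:classes} there is $c\in E^\vee$ with $c^2\geq-3$ and $v/2+c\in L_M$. This is a $2$-short vector of $N$. Therefore $E\cong E_8(-2)$.

It follows that $e\leq3$, because $g$ has order $2^e$ on $E$ and $O(E_8)$ has no element of order $16$. Indeed, the Weyl group $W(D_8)$ has odd index $135$ in $O(E_8)$. A signed permutation of eight letters of order $16$ is an $8$-cycle with an odd number of sign changes, so it is not in $W(D_8)$.

\smallskip
\emph{Step 2: a lattice of rank $16$.} On $E\otimes\Q$ we have $u^2=-1$, so $1-u$ doubles the form. Hence $(1-u)E^\vee\cong E_8(-1)$, and this lattice contains $E=2E^\vee=(1-u)(1+u)E^\vee$. By gluing,
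\[
K=R+(1-u)R^\vee
\]
is an even unimodular lattice of rank $16$, preserved by $g$. By Lemma \ref{lem:classes}, for every $b\in S_g(K)$ there is $c\in E^\vee$ with $c^2\geq-2$ and $b+c\in N$. Therefore
\begin{equation}\label{eq:none}
S_g(K)\text{ contains no $0$-short vector.}
\end{equation}

Let $K_\pm$ be the eigenlattices of the involution $u$ of $K$. They contain $(1\pm u)R^\vee$, and for $x,y\in R^\vee$ we have
\begin{equation}\label{eq:core}
\bigl((1\pm u)x,(1\pm u)y\bigr)=2\bigl(x,(1\pm u)y\bigr).
\end{equation}
The pairing $2(x,y)$ modulo $2$ is nondegenerate on $A_R\cong\F_2^8$, and $1\pm u$ has image $K/R\cong\F_2^4$. So \eqref{eq:core} has rank $4$ modulo $2$. With Lemma \ref{lem:basic}(3), this gives
\[
r_2(K_\pm)\geq4,\qquad s(K_-)=16-r_2(K_+)\leq12.
\]
If $e=2$, then $K_-=S_g(K)$, and Proposition \ref{prop:12} contradicts \eqref{eq:none}.

\smallskip
\emph{Step 3: order $8$.} Now $u=g^2$, so $v\in K_+$, and $K_-\subset S_g(K)$ is negative definite. By Lemma \ref{lem:frame}, $K_-$ is a root lattice and its Weyl group $W$ contains $-1$. Up to sign, the irreducible $2$-elementary root lattices are $A_1$, with $(s,r_2)=(2,0)$; $D_4$, with $(s,r_2)=(6,2)$; and $D_{2k}$ ($k\geq3$), $E_7$, $E_8$, with $s\geq8$. So either $K_-$ has exactly one summand of the last kind, or $K_-\cong D_4(-1)^2$.

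In the first case, compose $g$ with an element of $W$ to get $g'\in O(K)$ which permutes the simple roots of $K_-$ and agrees with $g$ on $K_+$. On $K_-$ we have $g^2=-1\in W$, so $g'^2$ lies in $W$ and preserves the simple roots. Thus $g'^2=1$ on $K_-$, and also on $K_+$. Every symmetry of the Dynkin diagram of the distinguished summand fixes some subdiagram $A_4$ pointwise. Since $A_4$ has odd determinant, $r_2(T_{g'}(K))\geq4$. Hence $S_{g'}(K)$ is $2$-elementary of size at most $12$. It contains $v$, and it lies in $S_g(K)$ because $g'$ fixes $T_g(K)\subset K_+$. Again Proposition \ref{prop:12} contradicts \eqref{eq:none}.

In the second case $r_2(K_+)=4$. So the vectors $(1+u)x$, $x\in R^\vee$, span $K_+/2K_+$ modulo its radical. Their products $2(v,x)$ with $v$ are even, hence $v/2\in K_+^\vee$. Every class of $A_{D_4}$ has a representative of square at most $1$, so there is $c\in K_-^\vee$ with $c^2\geq-2$ and $v/2+c\in K$. The square of $v/2+c$ is even and at least $-1$. So $v/2+c$ is a $0$-short vector of $S_g(K)$, against \eqref{eq:none}.
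\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a finite group of symplectic automorphisms of a manifold $X$ of $K3^{[n]}$ type. Then there is an embedding $G\subset O(\Lambda)$ for which $S_G(X)\cong S_G(\Lambda)$ equivariantly, and $G\to Co_1$ is injective.
\end{thm}
\begin{proof}
Averaging gives a $G$-invariant K\"ahler class. With the real and imaginary parts of the symplectic form, it spans a positive definite three-dimensional space $\Pi$ fixed pointwise by $G$. By Theorem \ref{thm:geometry}(3), no $2$-short vector of $L_M$ is orthogonal to $\Pi$. In particular $S_G(X)$, which is negative definite of rank at most $20$, has no roots.

Suppose that $g\in G$ acts nontrivially on the discriminant group of $H^2(X,\Z)$. By Theorem \ref{thm:geometry}(2) it acts as $-1$, and $v^2\geq4$. So $g$ extends to $L_M$ with $gv=-v$. Proposition \ref{prop:sign} then gives a $2$-short vector orthogonal to $\Pi$, a contradiction.

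By Lemma \ref{lem:basic}(2), $G$ therefore acts trivially on $A_{S_G(X)}$. It acts faithfully on $S_G(X)$ by Theorem \ref{thm:geometry}(1). As $S_G(X)$ is primitive in $L_M$, Proposition \ref{prop:leech} gives $G\subset O(\Lambda)$ with $S_G(\Lambda)\cong S_G(X)$. This lattice has rank less than $24$, so $-1\notin G$, and $G$ injects into $Co_1$.
\end{proof}

\begin{oss}
The case $n=1$ needs only Proposition \ref{prop:leech}. Indeed, for a $K3$ surface $H^2(X,\Z)$ is a unimodular summand of $L_M$ on which $G$ acts faithfully, and no root is orthogonal to $\Pi$ by Riemann--Roch.
\end{oss}

\appendix
\section{Classical results on definite lattices}
\subsection{The holy construction}
The Leech lattice is the only Niemeier lattice without roots \cite[Chapter 12]{cs}. Conway and Sloane obtained it from each of the others \cite[Chapters 24 and 26]{cs}, and Borcherds \cite{bor} gave a uniform proof. We use the following form.

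\begin{thm}\label{thm:holy}
Let $N$ be a Niemeier lattice with roots and Coxeter number $h$. Let $\rho$ be the Weyl vector of a chamber, that is, half the sum of the positive roots. Then $\rho\in N$ and $\rho^2=-2h(h+1)$. If $e,f$ is an isotropic basis of $U$ with $(e,f)=1$, then $w=\rho+he+(h+1)f\in N\oplus U$ satisfies $w^\perp/\Z w\cong\Lambda$.
\end{thm}

\subsection{Involutions of the Leech lattice}
Let $BW_{16}$ be the Barnes--Wall lattice of minimum $4$, and let $D_{12}^+=D_{12}+\Z(\frac12,\dots,\frac12)$.

\begin{thm}[\cite{hl}, see also {\cite[Table 1]{hm}}]\label{thm:invol}
The coinvariant lattice of an involution of $\Lambda$ other than $-1$ is $E_8(-2)$, $D_{12}^+(-2)$ or $BW_{16}(-1)$. Their discriminant groups are $\F_2^8$, $\F_2^{12}$ and $\F_2^8$.
\end{thm}

\begin{lem}\label{lem:classes}
Every discriminant class of one of these lattices has a representative of square at least $-3$. For $E_8(-2)$, it has one of square at least $-2$.
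\end{lem}
\begin{proof}
The covering radii of $E_8$ and $BW_{16}$ are $1$ and $\sqrt3$ \cite[Chapters 4 and 6]{cs}. It remains to reduce any $x\in\frac12D_{12}^+$ modulo $D_{12}^+$ to a vector of square at most $3/2$. If the coordinates of $x$ are odd multiples of $1/4$, reduction modulo $D_{12}$ gives square at most $11/16+9/16$. Otherwise they lie in $\frac12\Z$. After adding $(\frac12,\dots,\frac12)$ if necessary, at most six of them are not integers, and reduction modulo $D_{12}$ gives square at most $6/4$.
\end{proof}

\subsection{Unimodular lattices and packings}
\begin{thm}[\cite{kne}, {\cite[Chapter 16]{cs}}]\label{thm:kneser}
Let $I_0\neq0$ be a negative definite unimodular lattice of rank at most $17$ with no vector of square $-1$. Then its roots span $I_0\otimes\Q$, and its root system is one of
\[
E_8,\quad D_{12},\quad E_7^2,\quad A_{15},\quad E_8^2,\quad D_{16},\quad D_8^2,\quad A_{11}E_6.
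\]
\end{thm}

\begin{thm}[\cite{bli}]\label{thm:blich}
A packing of equal balls in $\R^k$ has density at most $(k/2+1)2^{-k/2}$. In particular, a Euclidean lattice of rank $k$ whose nonzero vectors have square at least $4$ has determinant at least $(2\pi)^k/\Gamma(k/2+2)^2$.
\end{thm}

\end{document}
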